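\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title{A short proof of the Kar--Lafont--Schmidt rigidity theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem*{ques}{Question}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\def\Isom{\operatorname{Isom}}
\def\Id{\operatorname{Id}}

\begin{document}

\begin{abstract}
Kar, Lafont and Schmidt showed that, under two rigidity hypotheses, an almost-isometry between CAT($-1$) spaces can be replaced by an isometric embedding. We deduce their theorem from a displacement bound at a single point, which follows from the law of cosines. The proof uses neither the boundary at infinity nor the stability of quasi-geodesics, and it needs weaker assumptions on the target space.
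\end{abstract}
\maketitle

\setcounter{secnumdepth}{1}

\section{\bf Introduction}

An {\it almost-isometry} is a map with coarsely dense image that changes distances by a bounded amount. Such maps are tied to the marked length spectrum. Two negatively curved metrics on a closed manifold have the same marked length spectrum exactly when the identity map of the universal cover is an almost-isometry between their lifts (see \cite{Fur}). On a surface this forces the metrics to be isometric \cite{Cr, Ot}. A general almost-isometry ignores the deck group, which leads to the following problem.

\begin{ques}
When can an almost-isometry between negatively curved spaces, not assumed to be equivariant, be replaced by a distance-preserving map?
\end{ques}

Some hypothesis is needed, even for universal covers of surfaces \cite{LSvL}. The main theorem of Kar, Lafont and Schmidt gives a sufficient condition. Its terms are recalled in Section \ref{section-prelim}.

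\begin{thm}[{\cite[Theorem 1.1]{KLS}}]\label{main}
Let $X$ and $Y$ be proper CAT($-1$) spaces, with $X$ not isometric to $\mathbb R$. Suppose that $Y$ has the geodesic extension property and connected spaces of directions, and that:
\begin{itemize}
\item $X$ carries a geometric, marked length spectrum rigid action of a group $G$;
\item $Y$ is almost-isometrically rigid.
\end{itemize}
Then an almost-isometry $X\to Y$ exists if and only if a coarsely onto isometric embedding $X\to Y$ exists.
\end{thm}

The purpose of this note is to give a simpler proof. Call three geodesic rays with a common origin a {\it tripod} if the angle between any two of them is positive. The assumptions on geodesics and directions in $Y$ will serve only to supply one tripod.

\begin{thm}\label{general}
Let $X$ be a proper CAT($-1$) space with a geometric, marked length spectrum rigid action of a group $G$. Let $Y$ be a proper, almost-isometrically rigid CAT($-1$) space that contains a tripod. Then every almost-isometry $X\to Y$ is at bounded distance from an isometric embedding.
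\end{thm}

We keep the overall plan of \cite{KLS}, which is to move the action of $G$ across the almost-isometry and compare translation lengths. The difficulty is uniformity. Rigidity of $Y$ attaches an isometry to each $g\in G$, but with an error that may depend on $g$. In \cite[Proposition 2.5]{KLS}, following Pansu \cite{Pa}, the error is bounded at every point of $Y$ by means of boundary maps, perpendicular lines and the stability of quasi-geodesics. The splitting theorem for minimal sets is used to show that the isometries are unique. Separate estimates then give a homomorphism, its injectivity, properness and cocompactness, and an equivariant almost-isometry.

Two observations remove most of this work. First, the error need only be bounded at one point, and at the origin of a tripod the bound is the sum of three inequalities (Proposition \ref{pin}). Second, the isometries need not be unique: the same bound shows that all choices agree on an invariant convex subset of $Y$. Every required property of the action on that subset is read off from one estimate, (\ref{orbit}).

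The ingredients have precedents. Straightening a quasi-action on a rigid space is a standard technique; see Kleiner and Leeb \cite[Section 4]{KL}. So is the principle that three points at infinity coarsely determine a point. The uniform bounds of \cite[Lemma 2.5]{KL} and of Whyte \cite[Lemma 1.10]{Wh}, which treat all quasi-isometries by way of triples at infinity, are the closest relatives of Proposition \ref{pin}. Our point is that for almost-isometries a direct computation suffices. Lemma \ref{angle} is a crude form of Bourdon's relation between angles and Gromov products \cite[Section 2.5]{Bou}. Passing to the fixed set of a normal subgroup is a familiar device in CAT(0) geometry; compare \cite{CM}.

Section \ref{section-prelim} contains the definitions and the one-point bound, and Section \ref{section-proof} proves both theorems. Section \ref{section-remarks}, which is not needed for the proofs, discusses the hypotheses.

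\section{\bf Preliminaries}\label{section-prelim}

All metrics are denoted by $d$, and composition is written as juxtaposition.

\subsection{\bf Almost-isometries}

A map $\phi:X\to Y$ is {\it $C$-almost-isometric} if
$$|d(\phi x,\phi x')-d(x,x')|\leq C\qquad\text{for all }x,x'\in X.$$
These constants add under composition. A subset is {\it $R$-dense} if every point lies within $R$ of one of its points. A map is {\it coarsely onto} if its image is $R$-dense for some $R$, and an {\it almost-isometry} is a coarsely onto almost-isometric map. Write $f\sim f'$ if $\sup_x d(fx,f'x)<\infty$. This relation is preserved by composition, on either side, with almost-isometric maps.

Let $\phi$ be $C$-almost-isometric with $C$-dense image. For each $y\in Y$ choose $\psi y\in X$ with $d(\phi\psi y,y)\leq C$. By the triangle inequality $\psi$ is $3C$-almost-isometric, and $d(\psi\phi x,x)\leq d(\phi\psi\phi x,\phi x)+C\leq 2C$. So $\psi$ is an almost-isometry with $\phi\psi\sim\Id_Y$ and $\psi\phi\sim\Id_X$. We call it a {\it coarse inverse} of $\phi$.

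\subsection{\bf CAT($-1$) spaces}

We use three textbook facts about a complete CAT($-1$) space. Here $\angle_o(y,y')$ is the Alexandrov angle between $[o,y]$ and $[o,y']$.

\begin{itemize}
\item[(A)] Angles at $o$ obey the triangle inequality. If a triangle has sides $r,s,u$, with angle $\alpha$ opposite to $u$, then
$$\cosh u\geq\cosh r\cosh s-\sinh r\sinh s\cos\alpha$$
\cite[I.1.14, I.2.7, II.1.7]{BH}.
\item[(B)] A group of isometries with a bounded orbit has a nonempty, closed, convex fixed set \cite[II.2.8]{BH}.
\item[(C)] The {\it translation length} $\tau(g)=\inf_x d(x,gx)$ of an isometry $g$ equals $\lim_n d(x,g^nx)/n$, for every $x$.
\end{itemize}

Fact (C) is sometimes stated only for semi-simple isometries, so we recall the usual proof. The limit exists by subadditivity, is independent of $x$, and is therefore at most $\tau(g)$. The midpoint $m$ of $[x,gx]$ satisfies $d(m,gm)\leq\frac12 d(x,g^2x)$ by comparison. Hence $\tau(g)\leq\frac12\tau(g^2)$, and by iteration $\tau(g)\leq d(x,g^nx)/n$ whenever $n$ is a power of $2$.

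\subsection{\bf A displacement bound at one point}

The {\it excess} at $o$ of two points $y,y'$ is twice their Gromov product:
$$E_o(y,y')=d(o,y)+d(o,y')-d(y,y')\geq 0.$$

\begin{lem}\label{angle}
Let $y,y'\neq o$ be points of a CAT($-1$) space, and let $\alpha=\angle_o(y,y')$. Then $\sin^2(\alpha/2)\leq 2e^{-E_o(y,y')}$.
\end{lem}

\begin{proof}
Put $r=d(o,y)$, $s=d(o,y')$ and $u=d(y,y')$. Writing (A) with half angles gives
\begin{align*}
e^u\geq\cosh u&\geq\cos^2(\alpha/2)\cosh(r-s)+\sin^2(\alpha/2)\cosh(r+s)\\
&\geq\tfrac12\sin^2(\alpha/2)\,e^{r+s}.\qedhere
\end{align*}
\end{proof}

\begin{prop}\label{pin}
Let $o$ be the origin of a tripod in a CAT($-1$) space $Y$. For each $C\geq 0$ there is a constant $L$ such that $d(o,Fo)\leq L$ for every $C$-almost-isometric map $F:Y\to Y$ with $F\sim\Id_Y$.
\end{prop}

\begin{proof}
Let $3\theta$ be the smallest angle of the tripod. By Lemma \ref{angle}, two points subtending an angle at least $\theta$ at $o$ have excess at most $\kappa=\log\big(2/\sin^2(\theta/2)\big)$.

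We may assume that $p=Fo$ differs from $o$. At most one ray of the tripod makes an angle less than $3\theta/2$ with $[o,p]$, so we can choose two rays that do not. Let $a,a'$ be their points at distance $t$ from $o$, and put $b=Fa$ and $b'=Fa'$. Since $F\sim\Id_Y$, the excesses $E_o(a,b)$ and $E_o(a',b')$ tend to infinity with $t$. By Lemma \ref{angle} we can fix $t$ so large that $\angle_o(a,b)$ and $\angle_o(a',b')$ are less than $\theta/2$.

Now each of the pairs $(p,b)$, $(p,b')$ and $(a,a')$ subtends an angle at least $\theta$ at $o$. As $F$ sends $o,a,a'$ to $p,b,b'$, we obtain
$$E_o(p,b)\leq\kappa,\qquad E_o(p,b')\leq\kappa,\qquad E_p(b,b')\leq E_o(a,a')+3C\leq\kappa+3C.$$
The three left-hand sides add up to $2d(o,p)+E_o(b,b')$, which is at least $2d(o,p)$. So $L=\frac32(\kappa+C)$ works.
\end{proof}

\subsection{\bf Rigidity hypotheses}

We use the conventions of \cite{KLS}. An action is {\it geometric} if it is isometric, free, proper and cocompact. For an isometric action on a proper space with basepoint $x$, properness means that $\{g: d(x,gx)\leq r\}$ is finite for each $r$, and cocompactness means that $Gx$ is $R$-dense for some $R$.

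\begin{defn}
A space $Y$ is {\it almost-isometrically rigid} if for each almost-isometry $F:Y\to Y$ there is $h\in\Isom(Y)$ with $h\sim F$.
\end{defn}

\begin{defn}
A geometric action of $G$ on $X$ is {\it marked length spectrum rigid} if $X$ embeds isometrically and equivariantly in every complete CAT($-1$) space on which $G$ acts geometrically with the same translation lengths as on $X$.
\end{defn}

\section{\bf Proof of Theorems \ref{main} and \ref{general}}\label{section-proof}

We begin with Theorem \ref{general}. We will make $G$ act on a convex subset $Z\subset Y$ so that an orbit in $Z$ stays close to the image of an orbit in $X$, and then apply marked length spectrum rigidity to $Z$.

Let $\phi:X\to Y$ be $C$-almost-isometric with $C$-dense image, and let $\psi$ be a coarse inverse. Let $o$ be the origin of a tripod in $Y$, put $x_0=\psi o$, and choose $R$ such that $Gx_0$ is $R$-dense in $X$.

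\subsection{Constructing an action}

Consider
$$\Gamma=\{(g,h)\in G\times\Isom(Y)\ :\ h\phi\sim\phi g\}.$$
This is a subgroup, since $(g,h),(g',h')\in\Gamma$ gives $hh'\phi\sim h\phi g'\sim\phi gg'$ and $h^{-1}\phi\sim\phi g^{-1}$. It projects onto $G$. Indeed, given $g$, rigidity of $Y$ provides an isometry $h\sim\phi g\psi$, and then $h\phi\sim\phi g\psi\phi\sim\phi g$.

For $(g,h)\in\Gamma$, the map $F=h^{-1}\phi g\psi$ is $4C$-almost-isometric, and $F\sim\phi\psi\sim\Id_Y$. So Proposition \ref{pin} gives a single constant $L$ such that
\begin{equation}\label{uniform}
d(ho,\phi gx_0)=d(o,Fo)\leq L\qquad\text{for all }(g,h)\in\Gamma.
\end{equation}

Let $\Gamma$ act on $Y$ through its second coordinate, and let $K$ be the kernel of $\Gamma\to G$. Taking $g=1$ in (\ref{uniform}) shows that the orbit $Ko$ is bounded. By (B), the fixed set $Z$ of $K$ is nonempty, closed and convex, so it is a proper CAT($-1$) space. Since $K$ is normal, $\Gamma$ preserves $Z$, and $G=\Gamma/K$ acts on $Z$ by isometries. Fix $z\in Z$ and put $D=L+d(o,z)$. Then (\ref{uniform}) gives
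\begin{equation}\label{orbit}
d(gz,\phi gx_0)\leq D\qquad\text{for all }g\in G.
\end{equation}

\subsection{Comparing the two actions}

\begin{lem}\label{geometric}
The action of $G$ on $Z$ is geometric and has the same translation lengths as the action on $X$.
\end{lem}

\begin{proof}
By (\ref{orbit}), the orbit $Gz$ is $(R+2C+D)$-dense in $Y$, so the action on $Z$ is cocompact. Applying (\ref{orbit}) to $1$ and to $g$ gives
$$|d(z,gz)-d(x_0,gx_0)|\leq 2D+C\qquad\text{for all }g\in G.$$
Thus properness passes from $X$ to $Z$. Replacing $g$ by $g^n$ and using (C) shows that the translation lengths agree. Finally, if $g$ fixes a point of $Z$, then $\langle g\rangle z$ is bounded, and hence so is $\langle g\rangle x_0$. By (B), $g$ fixes a point of $X$, so $g=1$.
\end{proof}

\subsection{Finishing the proofs}

\begin{proof}[Proof of Theorem \ref{general}]
Lemma \ref{geometric} and marked length spectrum rigidity give an equivariant isometric embedding $j:X\to Z\subset Y$. By equivariance and (\ref{orbit}),
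$$d(jgx_0,\phi gx_0)\leq d(jx_0,z)+D\qquad\text{for all }g\in G.$$
Both maps are almost-isometric and $Gx_0$ is $R$-dense, so $j\sim\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A coarsely onto isometric embedding is an almost-isometry. Conversely, let $\phi:X\to Y$ be an almost-isometry, and let $o\in Y$. If $Y\neq\{o\}$, geodesic extension gives a line through $o$, and so two distinct directions at $o$. The space of directions is a connected metric space, so it is infinite. Three segments with distinct directions at $o$ extend to a tripod, and Theorem \ref{general} gives an isometric embedding $j\sim\phi$. If $Y=\{o\}$, the same proof gives $j$, because the tripod was used only for the conclusion of Proposition \ref{pin}, which is then trivial. In both cases $j$ is coarsely onto, since $\phi$ is.
\end{proof}

\section{\bf Concluding remarks}\label{section-remarks}

\begin{rem}
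If $Y$ has the geodesic extension property, then $Z=Y$. Indeed, every point of $Y$ lies on a ray $c$ from $z$. For $k\in K$ the function $t\mapsto d(c(t),kc(t))$ is convex, bounded and zero at $t=0$, so it vanishes. Lemma \ref{geometric}, whose proof does not use marked length spectrum rigidity, then gives an action on $Y$ itself. This is the form used in the applications of \cite{KLS} to symmetric spaces and Fuchsian buildings.

In general a CAT($-1$) space other than $\mathbb R$ can have nontrivial isometries $h\sim\Id$. For example, attach two pendant edges to each vertex of a regular tree, and swap one pair. So \cite[Lemma 2.3]{KLS} needs a further hypothesis, such as geodesic extension. The argument above requires no statement of that kind.
\end{rem}

\begin{rem}
Translations of $\mathbb R$ show that Proposition \ref{pin} fails without a tripod. Nevertheless, Theorem \ref{main} stays true if one deletes the assumptions on geodesic extension and directions, and allows $X=\mathbb R$. To see this we do use the basic theory of hyperbolic spaces \cite[II.9, III.H, III.$\Gamma$]{BH}. Let $\phi:X\to Y$ be an almost-isometry.

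Suppose that $\partial Y$ has at least three points. Join two of them by a line $\ell$, and let $\beta$ be a Busemann function of a third. It tends to $+\infty$ at both ends of $\ell$, so its restriction to $\ell$ has a minimum at some point $o$. Let $c$ be the ray from $o$ to the third point. For $y\in\ell$ we have $d(y,c(1))\geq\beta(y)-\beta(c(1))\geq 1$, so $o$ is the point of $\ell$ nearest to $c(1)$. Hence $c$ makes an angle at least $\pi/2$ with both halves of $\ell$ \cite[II.2.4]{BH}. This is a tripod, and Theorem \ref{general} applies.

Otherwise $G$ is an elementary hyperbolic group. It is torsion-free by (B), so it is trivial or infinite cyclic. It therefore acts geometrically on a point or on $\mathbb R$ with the same translation lengths as on $X$, and rigidity forces $X$ to be a point or $\mathbb R$. In the first case $\phi$ is already an isometric embedding. In the second, the quasi-geodesic $\phi$ is at finite Hausdorff distance from a geodesic line, which is the required embedding.
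\end{rem}

\end{document}
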